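\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\qed}{ \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{Maximal Vertex Sets With No Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the analogue of the Moon--Moser theorem in which the maximal sets must contain no cycles, rather than no edges. A graph with $n$ vertices can have $1.652^n$ maximal induced forests, so the known construction with $105^{n/10}\approx1.593^n$ of them is not optimal. If only the cycles through one given vertex are forbidden, the number can be $(\sqrt{27/8}-o(1))^n\approx1.837^n$, against a known upper bound of $O(1.8638^n)$. For sets of edges we prove that $\sqrt{27/8}$ is the exact growth rate. We also construct graphs with $1.715^n$ minimal connected dominating sets and graphs with $1.526^n$ potential maximal cliques.
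\end{abstract}

\section{Introduction}

Let $G$ be a graph with vertex set $V$, and let $Z\subseteq V$. We write $f(G,Z)$ for the number of inclusion-maximal sets of vertices which induce no cycle through a vertex of $Z$. Their complements are the {\em minimal subset feedback vertex sets\/} of $(G,Z)$. In particular, $f(G):=f(G,V)$ counts the {\em maximal induced forests\/} of $G$, whose complements are the {\em minimal feedback vertex sets}.

If edges are forbidden in place of cycles, one obtains the maximal independent sets. Answering a question of Erd\H{o}s and Moser, Moon and Moser~\cite{mm} showed that a graph with $n$ vertices has at most $3^{n/3}$ of these, a bound attained by disjoint triangles. The same question was later answered for trees by Wilf~\cite{wilf}, for connected graphs by F\"uredi~\cite{fur} and by Griggs, Grinstead, and Guichard~\cite{ggg}, and for triangle-free graphs by Hujter and Tuza~\cite{ht}. Goh, Koh, Sagan, and Vatter~\cite{gksv} treated graphs with at most $r$ cycles. In all of these theorems the extremal graphs consist of many small pieces, joined loosely or not at all.

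Much less is known when the restriction on cycles is placed on the set being counted. Fomin, Gaspers, Pyatkin, and Razgon~\cite{fgpr} proved that $f(G)\le1.8638^n$, and they obtained $f(G)=105^{n/10}$ from disjoint copies of a graph on ten vertices. Gaspers and Lee~\cite{gl} lowered the upper bound to $O(1.8527^n)$. Fomin, Heggernes, Kratsch, Papadopoulos, and Villanger~\cite{fhkpv} proved that $f(G,Z)=O(1.8638^n)$ for every $Z$. For both problems, $105^{n/10}$ is the best lower bound we know of. Similar gaps exist for minimal connected dominating sets, whose maximum number lies between $\Omega(1.4890^n)$ and $O(1.9896^n)$~\cite{afglm}, and for the potential maximal cliques used in computing treewidth, where the bounds are $\Omega(1.4457^n)$~\cite{gm} and $O(1.7347^n)$~\cite{fv}.

Here we show that none of these four lower bounds gives the true growth rate. In place of small pieces we use sparse graphs with few short cycles, and their line graphs, and we count large trees in them. For $f(G,Z)$ this determines the growth rate to within $1.5$ percent. For the corresponding problems about sets of edges we prove a matching upper bound. We do not determine the exact rate in any of the four vertex problems. The next section collects the tools, and Section~\ref{pmt} contains the statement and proof of the main result, Theorem~\ref{main}.

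\section{Pairings and lemmas}

Graphs are simple unless they are called multigraphs. In a multigraph, a loop or a pair of parallel edges counts as a cycle. The {\em line graph\/} $L(H)$ of a multigraph $H$ is the simple graph on $E(H)$ in which two edges are adjacent when they share an end. Logarithms are natural, and
$$
\lambda:=\sqrt{27/8}=1.8371\ldots.
$$

Let $\tau(H)$ be the number of maximal sets of edges of $H$ containing no cycle. When $H$ is connected, this is the number of spanning trees. For $Z\subseteq V(H)$, a {\em multiway cut\/} is a set of edges meeting every path between two distinct vertices of $Z$. Let $\kappa(H,Z)$ be the number of minimal multiway cuts. We will use the following result, for which see also Lyons~\cite{lyons}.

\begin{theorem}[McKay~\cite{mckay}]\label{mck}
If $H_1,H_2,\ldots$ are connected $4$-regular graphs whose girths tend to infinity, then
$$
\tau(H_i)^{1/|V(H_i)|}\to 27/8.\qed
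$$
\end{theorem}

Such sequences exist by a theorem of Erd\H{o}s and Sachs~\cite{es}.

A {\em connected dominating set\/} of $G$ is a set $D$ of vertices which induces a connected subgraph and contains a neighbor of every vertex outside $D$. Any superset of such a set is again one, so minimality can be tested by removing single vertices. A {\em potential maximal clique\/} of $G$ is a maximal clique of some minimal chordal graph obtained from $G$ by adding edges. For a set $C$ of vertices, let $N(C)$ be the set of vertices outside $C$ having a neighbor in $C$.

\begin{theorem}[Bouchitt\'e and Todinca~\cite{bt}]\label{pmc}
A set $\Omega$ of vertices is a potential maximal clique of $G$ if and only if no component $C$ of $G-\Omega$ has $N(C)=\Omega$, and any two nonadjacent vertices of $\Omega$ lie together in $N(C)$ for some component $C$ of $G-\Omega$.\qed
\end{theorem}

Three of our constructions use the pairing model of Bollob\'as~\cite{bol}. Give each of $N$ labeled vertices $d$ {\em points}, where $dN$ is even. A {\em pairing\/} is a partition of the points into pairs, and it defines a $d$-regular multigraph with one edge for each pair. We choose a pairing uniformly at random. Counting trees and induced forests in this model is a standard technique; see, for example, Bau, Wormald, and Zhou~\cite{bwz}.

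Let $P(2j):=(2j)!/(2^jj!)$ be the number of ways to pair $2j$ points. For positive functions of $t$, write $x\approx y$ if $x/y$ and $y/x$ are both bounded by a polynomial in $t$. For fixed $a>0$, Stirling's formula gives
\begin{equation}\label{stir}
(at+O(1))!\approx(at/e)^{at}\qquad\mbox{and}\qquad P(at+O(1))\approx(at/e)^{at/2}.
\end{equation}

\begin{lemma}\label{trees}
Let $W$ be a set of $q\ge2$ vertices, each with $d\ge2$ points.
\begin{enumerate}
\item[(1)] Suppose that $k_w\ge1$ points are specified at each $w\in W$, where $\sum k_w=2q-2$. The number of ways to pair the specified points so as to form a tree on $W$ is $(q-2)!\prod k_w$.
\item[(2)] The number of ways to choose $q-1$ disjoint pairs of points forming a tree on $W$ is
$$
\frac{d^q\,((d-1)q)!}{((d-2)q+2)!}.
$$
Each choice leaves $(d-2)q+2$ points of $W$ unpaired.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $(q-2)!/\prod(k_w-1)!$ trees on $W$ with degrees $k_w$, and the points can be assigned to the edges of each in $\prod k_w!$ ways. This proves (1). Now use $k\binom dk=d\binom{d-1}{k-1}$ and sum over all choices of the specified points. The total is $(q-2)!\,d^q\binom{(d-1)q}{q-2}$, which is the number in (2).
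\end{proof}

The next lemma will let us remove short cycles at a negligible cost.

\begin{lemma}\label{short}
Fix $g\ge2$ and $0<\varepsilon<1/(2g)$, and let $d=4$. For large $N$, the probability that a random pairing has $\lceil\varepsilon N\rceil$ edge-disjoint cycles of length at most $g$ is less than $2^{-N}$.
\end{lemma}
\begin{proof}
Put $s=\lceil\varepsilon N\rceil$. A cycle of length $j$ is described by listing $j$ vertices and two points at each, so there are at most $(16N)^j$ possible ones. A family of $s$ edge-disjoint cycles of length at most $g$ uses $\ell\le gs\le N$ pairs. Any $\ell$ prescribed pairs all occur with probability at most
$$
\frac1{(4N-1)(4N-3)\cdots(4N-2\ell+1)}\le(2N)^{-\ell}.
$$
So the expected number of such families is at most $(8+8^2+\cdots+8^g)^s/s!$. This is less than $2^{-N}$ for large $N$.
\end{proof}

To pass from spanning trees to cuts, we will break each tree into pieces of bounded size.

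\begin{lemma}\label{split}
Let $k\ge2$. A tree with at least $k$ vertices and maximum degree at most $4$ can be partitioned into subtrees, each having between $k$ and $4k$ vertices.
\end{lemma}
\begin{proof}
We may assume that the tree has more than $4k$ vertices. Root it at a leaf, and choose a vertex as far from the root as possible among those with at least $k$ descendants, counting the vertex itself. It has at most three children, so it has at most $3k-2$ descendants. Removing them leaves a tree with more than $k$ vertices, and we finish by induction.
\end{proof}

Our upper bound rests on an inequality for determinants. It is a form of the principle that the Bethe approximation underestimates the partition function of an attractive model; compare~\cite{mjw,ruozzi}. We give a direct proof. For $x\ge0$, define
$$
\psi(x):=\max_{0\le\rho<1}\left(2\rho x+\log(1-\rho^2)\right).
$$
The maximum occurs at the unique $\rho=\rho(x)$ with $\rho/(1-\rho^2)=x$, and $\psi'(x)=2\rho(x)$. The function $\psi$ is convex and $\psi(0)=0$. Taking $\rho=1/3$ gives
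\begin{equation}\label{psi}
\psi(x)\ge\tfrac23x-\log\tfrac98.
\end{equation}

\begin{proposition}\label{det}
Let $M$ be a real symmetric positive definite matrix with diagonal entries $d_u$ and off-diagonal entries $-a_{uv}\le0$. For any positive numbers $\sigma_u$,
$$
\log\det M\le\sum_u\left(d_u\sigma_u^2-1-\log\sigma_u^2\right)-\sum_{u<v}\psi(a_{uv}\sigma_u\sigma_v).
$$
\end{proposition}
\begin{proof}
After multiplying row $u$ and column $u$ by $\sigma_u$, we may assume that every $\sigma_u$ is $1$. Let $M$ have order $N$, and let $A$ be the matrix with zero diagonal and off-diagonal entries $a_{uv}$. For $0\le z\le1$ put
$$
\Phi(z):=\min_D\left(\tr D-\log\det(D-zA)\right),
$$
where $D$ ranges over the diagonal matrices for which $D-zA$ is positive definite. It is enough to show that $\Phi(1)\ge N+\sum_{u<v}\psi(a_{uv})$.

The quantity being minimized is $\sum(\mu-\log\mu)$, summed over the eigenvalues $\mu$ of $D-zA$. Hence the minimum is attained, and $\Phi(0)=N$. The Hessian with respect to $D$ is positive definite, so the minimizer is unique and depends smoothly on $z$ by the implicit function theorem. Let $C=(D-zA)^{-1}$ at the minimizer. Differentiating with respect to $D$ shows that $C_{uu}=1$ for all $u$. Differentiating with respect to $z$ gives
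$$
\Phi'(z)=\tr(CA)=2\sum_{u<v}a_{uv}C_{uv}.
$$

Fix $u\ne v$. The inverse of the $2\times2$ principal submatrix of $C$ on $\{u,v\}$ has off-diagonal entry $-C_{uv}/(1-C_{uv}^2)$. This inverse is also the Schur complement, in $D-zA$, of the principal submatrix $R$ on the other indices. Since $R$ is positive definite with nonpositive off-diagonal entries, $R^{-1}$ has nonnegative entries. So the off-diagonal entry of the Schur complement is at most $-za_{uv}$. Thus $C_{uv}/(1-C_{uv}^2)\ge za_{uv}$. As $|C_{uv}|<1$, this means that $C_{uv}\ge\rho(za_{uv})$. Therefore
$$
\Phi'(z)\ge\sum_{u<v}a_{uv}\psi'(za_{uv}),
$$
and integrating from $0$ to $1$ completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{pmt}

In the following statement, $n$ always denotes the number of vertices of $G$.

\begin{theorem}\label{main}
Let $\lambda=\sqrt{27/8}$.
\begin{enumerate}
\item[(I)] For every $g$ there are arbitrarily large graphs $G$ with maximum degree $4$ and girth greater than $g$ such that
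$$f(G)\ge1.652^n.$$
\item[(II)] For every $0<\varepsilon<1$ there are arbitrarily large graphs $G$ having a vertex $s$ such that
$$f(G,\{s\})\ge(\lambda-\varepsilon)^n.$$
\item[(III)] For every multigraph $H$ with $m$ edges and every $Z\subseteq V(H)$,
$$\tau(H)\le\lambda^m\qquad\mbox{and}\qquad\kappa(H,Z)\le\lambda^m.$$
In neither bound can $\lambda$ be replaced by a smaller number, even for large simple $4$-regular graphs.
\item[(IV)] There are arbitrarily large graphs $G$ with at least $1.715^n$ minimal connected dominating sets.
\item[(V)] There are arbitrarily large graphs $G$ with at least $1.526^n$ potential maximal cliques.
\end{enumerate}
\end{theorem}

The table compares the growth rates in the four vertex problems with the bounds quoted in the introduction.
$$
\begin{array}{l|c|c|c}
 &\mbox{earlier lower}&\mbox{new lower}&\mbox{upper}\\ \hline
\mbox{maximal induced forests}&1.5926&1.652&1.8527\\
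\mbox{minimal subset feedback vertex sets}&1.5926&1.837&1.8638\\
\mbox{minimal connected dominating sets}&1.4890&1.715&1.9896\\
\mbox{potential maximal cliques}&1.4457&1.526&1.7347
\end{array}
$$

\begin{proof}
We begin with (I), where we may assume that $g\ge2$. Take a random pairing with $d=4$ and $N=70t$. Let $X$ be the number of sets $W$ of $40t$ vertices such that $W$ induces a tree and the numbers of vertices outside $W$ sending exactly $4$, $3$, $2$, and $0$ edges to $W$ are
$$
5t,\qquad12t+2,\qquad12t-2,\qquad t,
$$
respectively. These numbers account for all $30t$ outside vertices and for all $80t+2$ points of $W$ not used by the tree. They leave $40t-2$ points to be paired outside $W$.

To compute $\E X$, choose the five classes of vertices, the outside points to be paired into $W$, the tree on $W$, the pairs leaving $W$, and finally the remaining pairs. By Lemma~\ref{trees}~(2), the third and fourth choices together can be made in $4^{40t}(120t)!$ ways. So
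$$
\E X=\frac{(70t)!\;4^{12t+2}\,6^{12t-2}}{(40t)!\,(5t)!\,(12t+2)!\,(12t-2)!\,t!}\cdot
\frac{4^{40t}\,(120t)!\,P(40t-2)}{P(280t)}.
$$
On applying~(\ref{stir}) the powers of $t/e$ cancel, and $\E X\approx\theta^t$, where
$$
\theta=\frac{70^{70}\,24^{12}}{40^{40}\,5^5\,12^{24}}\cdot\frac{4^{40}\,120^{120}\,40^{20}}{280^{140}}
=\frac{2^{18}\,3^{108}\,5^{25}}{7^{70}}.
$$
Here $\log\theta=35.149\ldots$, and so $\theta^{1/70}>1.6522$.

Extend each set $W$ counted by $X$ to a maximal induced forest. Every vertex outside $W$ that sends an edge to $W$ sends at least two, so it cannot belong to the forest. Thus $W$ is a component of the forest. Since $|W|>N/2$, different sets $W$ give different forests. The multigraph therefore has at least $X$ maximal induced forests.

Fix a small $\varepsilon>0$. Because $X\le2^N$, the pairings described in Lemma~\ref{short} contribute less than $1$ to $\E X$. So for large $t$ some pairing has $X\ge\E X-1$ and has fewer than $\lceil\varepsilon N\rceil$ edge-disjoint cycles of length at most $g$. Take a maximal edge-disjoint family of such cycles, and subdivide each of their edges with $g$ new vertices. The result is a simple graph $G$ with maximum degree $4$, girth greater than $g$, and $n\le(1+g^2\varepsilon)N$ vertices. Subdivision does not change which of the original vertices lie on each cycle. Hence adding all the new vertices to a maximal induced forest of the multigraph gives a maximal induced forest of $G$. So $f(G)\ge\E X-1$, and this is at least $1.652^n$ if $\varepsilon$ is small and $t$ is large.

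\medskip
Parts (II) and (III) will follow from two claims. Given $Z\subseteq V(H)$, call a partition of $V(H)$ a {\em $Z$-partition\/} if each part has at least two vertices, induces a connected subgraph, and contains exactly one vertex of $Z$.

\begin{claim}\label{upper}
A multigraph $H$ with $m$ edges has $\tau(H)\le\lambda^m$.
\end{claim}

\begin{claim}\label{parts}
For every $0<\delta<1$ there are arbitrarily large $4$-regular graphs $H$, with $N$ vertices say, and sets $Z$ with $|Z|\le\delta N$, such that $H$ has at least $(27/8-\delta)^N$ $Z$-partitions.
\end{claim}

For Claim~\ref{upper}, note that $\tau$ ignores loops and is multiplicative over components. So suppose that $H$ is connected and loopless, with at least two vertices. Choose a root, and let $M$ be the Laplacian matrix of $H$ with the row and column of the root deleted. Then $M$ is positive definite, and $\det M=\tau(H)$ by the Matrix-Tree Theorem. Its diagonal entry $d_u$ is the degree of $u$, and $a_{uv}$ is the number of edges joining $u$ and $v$. We apply Proposition~\ref{det} with
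$$
\sigma_u^2=\begin{cases}3/8&\mbox{if $d_u\le4$,}\\ 1/3&\mbox{if $d_u\ge5$.}\end{cases}
$$
Put
$$
b_u:=\frac23\sigma_u^2-\frac{1+\log\sigma_u^2}{d_u}\qquad\mbox{and}\qquad b:=\frac14\log\frac83=0.2452\ldots.
$$
Since $1+\log(3/8)>0$, we have $b_u\le b$ when $d_u\le4$. When $d_u\ge5$ we have $b_u\le2/9+(\log3-1)/5<0.242$.

The term for $u$ in Proposition~\ref{det} equals $d_u(b_u+\sigma_u^2/3)$, and we share it equally among the edges at $u$. Convexity gives $\psi(a_{uv}\sigma_u\sigma_v)\ge a_{uv}\psi(\sigma_u\sigma_v)$, so we may also subtract $\psi(\sigma_u\sigma_v)$ for each edge $uv$ not meeting the root. By~(\ref{psi}), such an edge contributes at most
$$
b_u+b_v+\frac{(\sigma_u-\sigma_v)^2}{3}+\log\frac98.
$$
The third term is less than $0.001$, and it vanishes unless one end has degree at least $5$. The contribution is therefore at most $2b+\log(9/8)=\log\lambda$. An edge meeting the root contributes at most $b+1/8$, which is less than $\log\lambda=0.608\ldots$. Summing over the edges proves Claim~\ref{upper}.

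For Claim~\ref{parts}, fix an integer $k>1/\delta$. By Theorem~\ref{mck} there are arbitrarily large connected $4$-regular graphs $H$ with girth greater than $4k$ and with $\tau(H)\ge(27/8-\delta/2)^N$. Apply Lemma~\ref{split} to each spanning tree of $H$, and choose one vertex from each of the resulting parts. This produces a set $Z$ with $|Z|\le N/k$ and a $Z$-partition.

Each part is connected and has at most $4k$ vertices, so by the girth condition it induces a tree in $H$. The spanning tree can thus be recovered from the partition and from its own edges between different parts, of which there are fewer than $N/k$. The number of possibilities for that set of edges, and likewise for $Z$, is at most
$$
\sum_{i\le N/k}\binom{2N}{i}\le(2ek)^{N/k}.
$$
Hence some $Z$ has at least $\tau(H)(2ek)^{-2N/k}$ $Z$-partitions. Since $(2ek)^{2/k}\to1$, Claim~\ref{parts} follows when $k$ is large enough.

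\medskip
We can now prove (III). The first inequality is Claim~\ref{upper}. For the second, we may assume that $Z$ is nonempty. Let $K$ be a minimal multiway cut. Each component of $H-K$ contains at most one vertex of $Z$. By minimality, every edge of $K$ joins two different components that both meet $Z$. So $K$ is exactly the set of edges between different components of $H-K$, and any component missing $Z$ is a component of $H$. Choose a spanning tree in each component of $H-K$. Their union determines $K$, and it is a maximal acyclic set of edges in the multigraph obtained by identifying all the vertices of $Z$. Claim~\ref{upper} now gives $\kappa(H,Z)\le\lambda^m$.

A $4$-regular graph with $N$ vertices has $2N$ edges, so Theorem~\ref{mck} shows that $\lambda$ is best possible for $\tau$. The edges between different parts of a $Z$-partition form a minimal multiway cut, and this cut determines the partition. So Claim~\ref{parts} shows that $\lambda$ is best possible for $\kappa$.

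\medskip
For (II) we use the reduction from multiway cuts to subset feedback vertex sets that appears in~\cite{fhkpv}. Take $H$ and $Z$ from Claim~\ref{parts}. Form $G$ from $L(H)$ by adding, for each $z\in Z$, a vertex $z^*$ adjacent to the four edges at $z$, and then adding a vertex $s$ adjacent to every $z^*$. Thus $n\le(2+\delta)N+1$.

Given a $Z$-partition, let $K$ be the set of edges of $H$ between different parts, regarded as a set of vertices of $G$. The graph $G-K-s$ has one component for each part, consisting of the edges inside that part and the corresponding vertex $z^*$. Each component contains exactly one neighbor of $s$, so no cycle of $G-K$ passes through $s$. Every member of $K$ has neighbors in two different components, so restoring it creates a cycle through $s$. Thus $V(G)-K$ is counted by $f(G,\{s\})$. It follows that $f(G,\{s\})\ge(27/8-\delta)^N$, which is at least $(\lambda-\varepsilon)^n$ when $\delta$ is small and $N$ is large.

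\medskip
We turn to (IV). Suppose that a multigraph $H$ contains a tree $T$ with at least three vertices such that every edge of $H$ has an end in $T$, and every leaf of $T$ has a neighbor outside $T$. Then $E(T)$ is a connected dominating set of $L(H)$. Removing a nonpendant edge of $T$ destroys connectivity. Removing the pendant edge at a leaf $v$ leaves undominated an edge from $v$ to a vertex outside $T$. So $E(T)$ is minimal, and it suffices to find a multigraph with many such trees.

Take a random pairing with $d=4$ and $N=174t$. The tree will span a set $W$ of $q=151t$ vertices. A {\em pattern\/} is a triple $(a,b,c)\ne(0,3,0)$ of nonnegative integers with sum $3$. A vertex of $W$ with this pattern has $a+1$ {\em tree points}, $b$ {\em inner points}, and $c$ {\em outer points}. Let
$$
(\alpha,\beta,\gamma):=\left(\frac{604}{2187},\ \frac59,\ \frac{368}{2187}\right),
$$
so that $\alpha+\beta+\gamma=1$ and $1-\beta^3=3\alpha$. Then
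$$
\pi=\pi(a,b,c):=\frac{3!}{a!\,b!\,c!}\cdot\frac{\alpha^a\beta^b\gamma^c}{3\alpha}
$$
is a probability distribution on the patterns, under which $a$, $b$, and $c$ have means $1$, $210/151$, and $92/151$.

Choose $t$ so that all the numbers $q\pi$ are integers. We prescribe $q\pi$ vertices of each pattern, except that two vertices are moved from $(2,1,0)$ to $(1,2,0)$. There are then $2q-2$ tree points, $210t+2$ inner points, and $92t$ outer points. Let $Y$ be the number of ways to choose $W$ and classify its points, with these numbers of each pattern, so that
\begin{itemize}
\item the tree points are paired so as to form a tree $T$ on $W$,
\item the inner points are paired among themselves, and
\item the outer points are paired with the $92t$ points of the other $23t$ vertices.
\end{itemize}
Every edge then has an end in $W$. A leaf of $T$ has $a=0$ and hence $c\ge1$. Since $T$ determines $W$ and the classification, the line graph has at least $Y$ minimal connected dominating sets.

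The points of a vertex with pattern $(a,b,c)$ can be classified in $4!/((a+1)!\,b!\,c!)$ ways, and the vertex contributes a further factor $a+1$ in Lemma~\ref{trees}~(1). Therefore, with products taken over all patterns,
$$
\E Y\approx\frac{(174t)!\,(q-2)!}{(23t)!\,\prod(q\pi)!}\;
\prod\left(\frac{4\cdot3!}{a!\,b!\,c!}\right)^{q\pi}\;
\frac{P(210t+2)\,(92t)!}{P(696t)}.
$$
We have $(q-2)!/\prod(q\pi)!\approx\prod\pi^{-q\pi}$, and
$$
\prod\left(\frac{4\cdot3!}{a!\,b!\,c!\;\pi}\right)^{q\pi}
=\prod\left(\frac{12\alpha}{\alpha^a\beta^b\gamma^c}\right)^{q\pi}
=12^{151t}\,\beta^{-210t}\,\gamma^{-92t}.
$$
So~(\ref{stir}) gives $\E Y\approx\eta^t$, where
$$
\eta=\frac{174^{174}\,12^{151}\,210^{105}\,92^{92}}{23^{23}\,696^{348}\,\beta^{210}\,\gamma^{92}}.
$$
The line graph has $348t$ vertices, and
$$
\log\eta=187.84\ldots>187.72>348\log1.715.
$$
For large $t$, any pairing with $Y\ge\E Y$ proves (IV).

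\medskip
Finally, for (V), take a random pairing with $d=3$ and $N=6t$. Let $U$ be the number of ordered partitions of the vertices into three parts of size $2t$ such that each part induces a tree and any two parts are joined by exactly $t+1$ edges.

For such a partition, let $\Omega$ be the set of edges between different parts. Deleting $\Omega$ from the line graph leaves three components, namely the edge sets of the three trees. For each component $C$, the set $N(C)$ consists of the members of $\Omega$ with an end in the corresponding part. It omits the edges between the other two parts, so $N(C)\ne\Omega$. Each member of $\Omega$ meets two of the three parts, so any two members meet a common part. By Theorem~\ref{pmc}, $\Omega$ is a potential maximal clique. It determines the partition up to order, so the line graph has at least $U/6$ potential maximal cliques.

Each tree leaves $2t+2$ points unpaired, and these must be divided equally between the other two parts. By Lemma~\ref{trees}~(2) and~(\ref{stir}),
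$$
\E U=\frac{(6t)!}{(2t)!^3}
\left[\frac{3^{2t}(4t)!}{(2t+2)!}\binom{2t+2}{t+1}\right]^3
\frac{(t+1)!^3}{P(18t)}
\approx\left(\frac{3^{12}\,4^{12}}{18^9}\right)^t=\left(\frac{32}{9}\right)^{3t}.
$$
The line graph has $9t$ vertices, and $(32/9)^{1/3}>1.526$. This proves (V).
\end{proof}

Adding $r$ disjoint triangles to the graphs in (I) shows that the same growth rate can be reached by maximal induced subgraphs with at most $r$ cycles, for each fixed $r$. Part (II) implies that no algorithm can list the minimal subset feedback vertex sets in time $O(1.837^n)$, so the base in the algorithm of~\cite{fhkpv} is within $1.5$ percent of optimal. By (III), the lower bound in (II) cannot be improved by starting from the multiway cuts of any other multigraph. We conjecture that $f(G,Z)\le(\lambda+o(1))^n$ for all $G$ and $Z$, but we have not proved this. The exact growth rate of the maximum of $f(G)$ also remains open.

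\end{document}
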